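\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Lft}{Left}

\title{Lengths of odd directed cycles in strongly connected digraphs\\ with large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gy\'arf\'as proved that a graph whose odd cycles have at most $k$ different lengths is $(2k+2)$-colourable. The chromatic number of a strongly connected digraph is known to be bounded in terms of the length of a longest directed cycle (Bondy), and even of a longest odd directed cycle (Chen, Ma and Zang). We show that it is bounded in terms of the number of odd lengths: if the odd directed cycles have at most $k$ different lengths, then the chromatic number is $O(k^3)$. It suffices to assume this for the cycles through each single vertex. Odd lengths may be replaced by lengths congruent to $1$ modulo any fixed integer, and by no other residue class.
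\end{abstract}

\section{Introduction}

To colour a digraph $D$ means here to colour its underlying graph properly, and $\chi(D)$ is the least number of colours needed. A digraph is {\it strong} if each of its vertices can be reached from each other one by a directed path, or {\it dipath}.

Erd\H{o}s and Hajnal~\cite{ErHa66} showed that a graph whose longest odd cycle has length $\ell$ is $(\ell+1)$-colourable. Bollob\'as and Erd\H{o}s conjectured that only the number of odd lengths matters, and Gy\'arf\'as confirmed this.

\begin{theorem}[Gy\'arf\'as~\cite{Gya92}]\label{thm:gyarfas}
If the odd cycles of a graph $G$ have at most $k$ different lengths, then $\chi(G)\leq 2k+2$.
\end{theorem}

Mih\'ok and Schiermeyer~\cite{MiSc04} obtained the bound $2k+3$ for graphs with at most $k$ even cycle lengths.

Every graph has an acyclic orientation, so statements of this kind about directed cycles require some connectivity. The first one is due to Bondy.

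\begin{theorem}[Bondy~\cite{Bon76}]\label{thm:bondy}
If $D$ is strong and its longest directed cycle has length $\ell$, then $\chi(D)\leq \ell$.
\end{theorem}

Tuza~\cite{Tuz92} proved that graphs with no cycle of length $1$ modulo $m$ are $m$-colourable, and asked whether the same holds for strong digraphs. It does.

\begin{theorem}[Chen, Ma and Zang~\cite{CMZ15}]\label{thm:cmz}
Let $m\geq 2$. If a strong digraph $D$ has no directed cycle of length $1$ modulo $m$, then $\chi(D)\leq m$.
\end{theorem}

Theorem~\ref{thm:cmz} contains Theorem~\ref{thm:bondy}, and it extends the result of Erd\H{o}s and Hajnal to strong digraphs. It leaves open the directed version of the problem of Bollob\'as and Erd\H{o}s.

\begin{question}\label{q:main}
Is the chromatic number of a strong digraph bounded by a function of the number $k$ of different lengths of its odd directed cycles?
\end{question}

We cannot point to a first statement of this question in print, and we know of no earlier answer, even for $k=1$. What Theorem~\ref{thm:cmz} gives depends on the order $n$ of the digraph. If the odd lengths are $\ell_1,\dots,\ell_k$, then the least even integer dividing none of the $\ell_i-1$ is $O(k\log n)$, and so $\chi(D)=O(k\log n)$.

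Chen, Ma and Zang did obtain a new proof of Theorem~\ref{thm:gyarfas}. It uses the fact that $k$ lengths miss some odd residue modulo $2k+2$, and that for graphs any missing odd residue will do. This fails for strong digraphs. In Section~\ref{sec:residues} we observe that large chromatic number forces no residue other than $1$. In particular, the theorem of Mih\'ok and Schiermeyer has no directed counterpart.

\medskip

We answer Question~\ref{q:main} in the affirmative. In Section~\ref{sec:feedback}, we treat the digraphs in which one vertex meets all directed cycles, and obtain a linear bound. In Section~\ref{sec:main}, we prove the general result, in which only the cycles through one vertex at a time are counted.

\begin{theorem}\label{th:main}
Let $m\geq 2$ and $k\geq 0$ be integers, and let $D$ be a strong digraph. If $\chi(D)>10m^4(2k+1)^3$, then some vertex of $D$ lies on $k+1$ directed cycles whose lengths are pairwise distinct and congruent to $1$ modulo $m$.
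\end{theorem}

\begin{corollary}\label{cor:odd}
If the odd directed cycles of a strong digraph $D$ have at most $k$ different lengths, then $\chi(D)\leq 160(2k+1)^3$.
\end{corollary}

The plan of the proof comes from the work of Cohen, Havet, Lochet and Lopes~\cite{CHLL17} on bispindles. They choose a maximal collection of directed cycles whose intersections are under control, rank these cycles in levels, and sort the arcs according to the number of levels they cross. An arc crossing many levels is then closed up by a dipath running through the cycles in between. In their setting, the control over intersections comes from a forbidden subdivision. We have none, and we cannot contract cycles as they do, since this would alter lengths. Instead, we give each vertex a cycle that climbs as high as possible in a depth-first search tree, in the manner of Tarjan's low points~\cite{Tar72}. This maximal choice is enough to keep the closing dipaths from meeting themselves. The treatment of backward arcs by their depth modulo $m$ goes back to Tuza~\cite{Tuz92}.

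We do not determine the right order of magnitude in Corollary~\ref{cor:odd}. For $k\geq 1$, a strong tournament of order $2k+2$ shows that the bound must be at least $2k+2$, and we expect linear growth.

\begin{conjecture}
There is a constant $c$ such that $\chi(D)\leq c(k+1)$ for every strong digraph $D$ whose odd directed cycles have at most $k$ different lengths.
\end{conjecture}

The same question can be asked for the dichromatic number, that is, the least number of acyclic sets covering the vertices. This parameter is at most $\chi$, and for it the answer was already known. It is proved in~\cite{CMZ15} that a digraph missing any one residue modulo $m$ has dichromatic number at most $m$, which yields the bound $2k+2$. See~\cite{AGJS17,CoGa18} for further results in this direction.

\section{Definitions and preliminaries}

Digraphs are finite and have no loops. Two opposite arcs are allowed, and they form a directed cycle of length~$2$.

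The length of a dipath $P$ is denoted by $|P|$, its first vertex by $s(P)$ and its last vertex by $t(P)$. A single vertex is a dipath of length $0$. If $P$ is a dipath or an out-arborescence, then $P[a,b]$ is the dipath from $a$ to $b$ in $P$. When $t(P)=s(Q)$, we write $P\odot Q$ for the directed walk that follows $P$ and then $Q$.

For sets of integers $X$ and $Y$, we put $X+Y=\{x+y \mid x\in X,\ y\in Y\}$ and $X+1=X+\{1\}$. From now on, $m\geq 2$ and $k\geq 0$ are fixed, and
$$b=m(2k+1).$$
A set of integers is {\it thin} if at most $k$ of its elements are congruent to $1$ modulo $m$. A digraph is {\it thin} if, for each vertex $v$, the set of lengths of the directed cycles through $v$ is thin. Thus Theorem~\ref{th:main} says that thin strong digraphs have chromatic number at most $10mb^3$.

We use two standard facts.

\begin{proposition}\label{prop:deg}
If the vertices of $D$ can be ordered so that each has at most $p$ larger neighbours, then $\chi(D)\leq p+1$.
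\end{proposition}

\begin{lemma}\label{lem:product}
If every arc of $D$ belongs to one of the spanning subdigraphs $D_1,\dots,D_p$, then $\chi(D)\leq \chi(D_1)\cdots\chi(D_p)$.
\end{lemma}

The next lemma turns information on lengths into a colouring. In its applications, $S_v$ records the ways of arriving at $v$, and $E_v$ records the ways of leaving $v$ and completing a cycle.

\begin{lemma}\label{lem:sets}
Let $H$ be a digraph. Suppose that each vertex $v$ is given two finite non-empty sets of integers $S_v$ and $E_v$ such that
\begin{itemize}
\item[(i)] $S_u+1\subseteq S_v$ and $E_v+1\subseteq E_u$ for every arc $uv$;
\item[(ii)] $S_v+E_v$ is thin for every vertex $v$.
\end{itemize}
Then $\chi(H)\leq b$.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices $v$ such that $E_v$ meets every residue class modulo $m$.

Let $v\in X$. Each residue class is sent to the class of $1$ by adding a suitable element of $E_v$. By (ii), each class thus contains at most $k$ elements of $S_v$, and $1\leq |S_v|\leq mk$. Colour $v$ with the pair formed by $|S_v|$ and the parity of $\min S_v$. If $uv$ is an arc and $|S_u|=|S_v|$, then $S_v=S_u+1$ by (i), and the two minima have different parities. Hence $\chi(H[X])\leq 2mk$.

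For $v\notin X$, choose a residue class $c(v)$ such that $E_v$ meets $c(v)-1$ and misses $c(v)$. If $uv$ is an arc of $H-X$, then $E_u$ meets $c(v)$ by (i), so $c(u)\neq c(v)$. Hence $\chi(H-X)\leq m$.
\end{proof}

The choice of a residue that is present while the next one is absent is also behind the proof of Theorem~\ref{thm:cmz}.

\section{Residues other than $1$}\label{sec:residues}

The following example is probably folklore. It shows that the residue in Theorem~\ref{th:main} cannot be changed, and that the lengths found cannot be required to be close to one another.

\begin{proposition}
For all integers $n\geq 2$ and $p\geq 1$, there is a strong digraph $D$ with $\chi(D)\geq n$ in which every directed cycle has length $1$ modulo $mp$.
\end{proposition}

\begin{proof}
Take a dipath $(v_0,v_1,\dots,v_{(n-1)mp})$, and add the arc $v_jv_i$ whenever $i<j$ are both multiples of $mp$. This digraph is strong and has $n$ pairwise adjacent vertices.

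Let $C$ be a directed cycle, and let $i$ and $j$ be the least and the greatest index of a vertex of $C$. An arc increases the index by at most $1$, so the part of $C$ from $v_i$ to $v_j$ visits all of $v_i,\dots,v_j$. Hence $C$ has length $j-i+1$ and contains the arc $v_jv_i$. It follows that $mp$ divides $j-i$.
\end{proof}

\section{Digraphs with a feedback vertex}\label{sec:feedback}

\begin{proposition}\label{prop:feedback}
Let $D$ be a thin strong digraph in which some vertex $r$ lies on every directed cycle. Then $\chi(D)\leq b+1$.
\end{proposition}

\begin{proof}
For $v\neq r$, let $S_v$ be the set of lengths of the $(r,v)$-dipaths, and $E_v$ the set of lengths of the $(v,r)$-dipaths. These sets are non-empty because $D$ is strong. Since $D-r$ is acyclic, each of its directed walks is a dipath. This gives condition (i) of Lemma~\ref{lem:sets} for $D-r$. It also shows that an $(r,v)$-dipath and a $(v,r)$-dipath always form a directed cycle through $v$, which gives condition (ii). So $\chi(D-r)\leq b$.
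\end{proof}

This proof works because every dipath $P$ of $D-r$ can be closed into a directed cycle whose length is the sum of $|P|$, a term depending on how $P$ starts, and a term depending on how $P$ ends. In a general strong digraph, we shall use a collection of cycles to close dipaths in this way.

\section{Strong digraphs}\label{sec:main}

This section is devoted to Theorem~\ref{th:main}. Let $D$ be a thin strong digraph. We first build the collection of cycles and its levels. We then keep one level in three, split the arcs that remain into three sets, and colour each set separately.

\subsection{A levelled collection of directed cycles}

Run a depth-first search of $D$ from a vertex $r$. It produces a spanning out-arborescence $T$ with root $r$. Write $u\prec v$ if the search finishes with $u$ before it finishes with $v$. Every vertex counts as an ancestor and as a descendant of itself. We need only the following standard properties.
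\begin{itemize}
\item The descendants of a vertex $v$ form an interval of $\prec$ whose largest element is $v$.
\item For every arc $uv$, either $v\prec u$, or $v$ is a proper ancestor of $u$.
\end{itemize}
The arc $uv$ is {\it decreasing} in the first case and {\it backward} in the second. A dipath is {\it decreasing} if all its arcs are. The arcs of $T$ are decreasing. The two properties have the following immediate consequences.
\begin{itemize}
\item[(T1)] If $v\preceq u\preceq a$ and $a$ is an ancestor of $v$, then $a$ is an ancestor of $u$.
\item[(T2)] If $xy$ is an arc and $x\preceq v\prec y$, then $y$ is a proper ancestor of $v$.
\end{itemize}
Let $\Lft(v)$ be the set of vertices that are smaller than all the descendants of $v$. A vertex $x\preceq v$ is either a descendant of $v$ or an element of $\Lft(v)$. If $a$ is an ancestor of $v$, then $\Lft(a)\subseteq \Lft(v)$.

Let $v\neq r$. An {\it escape} of $v$ is a directed walk from $v$ to a proper ancestor of $v$ in which every vertex $x$ but the last satisfies $x\preceq v$. Escapes exist: by (T2), it suffices to follow a $(v,r)$-dipath up to its first vertex larger than $v$. Let $h(v)$ be the largest vertex at which an escape of $v$ ends, that is, the one closest to $r$. The {\it level} of a vertex is defined by
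$$\lev(r)=0 \qquad\text{and}\qquad \lev(v)=\lev(h(v))+1.$$

\begin{lemma}\label{lem:h}
Let $u\neq r$, and suppose that there is a decreasing $(u,v)$-dipath. Then
\begin{itemize}
\item[(i)] $h(v)\preceq h(u)$;
\item[(ii)] $h(u)$ is an ancestor of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a decreasing $(u,v)$-dipath.

(i) This is clear if $h(v)\preceq u$. Otherwise $h(v)$ is a proper ancestor of $u$ by (T1). Then $P$, followed by an escape of $v$ ending at $h(v)$, is an escape of $u$.

(ii) This is clear if $u$ is an ancestor of $v$. Otherwise, let $w$ be the last common vertex of $T[r,u]$ and $T[r,v]$. It differs from both $u$ and $v$. Let $c$ be the child of $w$ on $T[r,v]$. Since $c$ is not an ancestor of $u$, we have $c\prec u$ by (T1). Follow $P$, and then follow a $(v,r)$-dipath up to its first vertex $z$ larger than $c$. By (T2), $z$ is an ancestor of $w$. So this walk is an escape of $u$. Hence $h(u)$ is an ancestor of $z$, and therefore of $v$.
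\end{proof}

\begin{lemma}\label{lem:levels}
If $v$ is a child of $u$, then $\lev(u)\leq \lev(v)\leq \lev(u)+1$.
\end{lemma}

\begin{proof}
We use induction on the depth of $u$. If $u=r$, then $\lev(v)=1$. Otherwise, $h(v)$ lies on $T[h(u),u]$ by Lemma~\ref{lem:h}~(i). By induction, the level does not decrease along $T[r,u]$. So $\lev(u)-1\leq \lev(h(v))\leq \lev(u)$.
\end{proof}

An escape of $v$ is {\it straight} if it is a dipath ending at $h(v)$, it starts with a dipath $T[v,x]$, possibly of length $0$, and all its other internal vertices are in $\Lft(v)$. We call $T[v,x]$ its {\it stem}.

\begin{lemma}\label{lem:choice}
One can choose a straight escape $Q_v$ for each $v\neq r$ so that the following holds. For every vertex $y$ on the stem of $Q_v$, we have $h(y)=h(v)$, $\lev(y)=\lev(v)$ and $Q_y=Q_v[y,h(v)]$.
\end{lemma}

\begin{proof}
An escape of $v$ ending at $h(v)$ contains one that is a dipath. Let $x$ be the last descendant of $v$ on this dipath. Replacing the part from $v$ to $x$ by $T[v,x]$ gives a straight escape.

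Let $Q$ be a straight escape of $v$, and let $y$ be on its stem. Since $\Lft(v)\subseteq \Lft(y)$, the dipath $Q[y,h(v)]$ is an escape of $y$, so $h(v)\preceq h(y)$. Lemma~\ref{lem:h}~(i) gives the reverse inequality. Thus $h(y)=h(v)$, the levels of $y$ and $v$ are equal, and $Q[y,h(v)]$ is a straight escape of $y$.

Now treat the vertices by increasing depth. If $v$ lies on the stem of the escape chosen for its parent, let $Q_v$ be the part of that escape starting at $v$. Otherwise let $Q_v$ be any straight escape of $v$.
\end{proof}

We fix such a choice. Our collection consists of the directed cycles $C_v=T[h(v),v]\odot Q_v$ for $v\neq r$. The cycle $C_v$ contains ancestors of $v$ of level $\lev(v)-1$, and at any of them we may switch to the cycle of that ancestor. We now show that if we travel to the root in this way, we never visit a vertex twice.

Let $v$ be a vertex of level $j\geq 1$. A {\it chain} from $v$ is a sequence $v=q_j,q_{j-1},\dots,q_0=r$ in which $q_t$ is a vertex of level $t$ on $T[h(q_{t+1}),q_{t+1}]$, for all $t<j$. All the $q_t$ are ancestors of $v$. The {\it walk} of the chain is
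$$W=Q_{q_j}\odot T[h(q_j),q_{j-1}]\odot Q_{q_{j-1}}\odot\cdots\odot T[h(q_2),q_1]\odot Q_{q_1}.$$
We cut it into pieces. Let $Z_j$ be the stem of $Q_v$, and let $Z_0$ be the single vertex $r$. For $0<t<j$, let $Z_t$ be the dipath $T[h(q_{t+1}),q_t]$ followed by the stem of $Q_{q_t}$. For $1\leq t\leq j$, let $N_t$ be the set of internal vertices of $Q_{q_t}$ outside its stem. Then $W$ runs through $Z_j,N_j,Z_{j-1},\dots,N_1,Z_0$ in this order.

\begin{lemma}\label{lem:chain}
The walk $W$ of a chain from $v$ is a dipath. If $y$ is a vertex of $W$ and $y\succ v$, then $\lev(y)<\lev(v)$ and $y$ lies on $Z_{\lev(y)}$.
\end{lemma}

\begin{proof}
Each $Z_t$ is a dipath of $T$. By Lemmas~\ref{lem:levels} and~\ref{lem:choice}, all its vertices have level $t$. So the $Z_t$ are pairwise disjoint. If $s\geq t$, then each vertex of $Z_s$ is an ancestor or a descendant of $q_t$, whereas $N_t\subseteq \Lft(q_t)$. So $Z_s$ and $N_t$ are disjoint.

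It remains to exclude a vertex $y\in N_t$ that belongs to $Z_s$ or to $N_s$ for some $s<t$. Such a vertex is not an ancestor of $q_t$, so $s\geq 1$ and $y$ is an internal vertex of $Q_{q_s}$. Consider the walk
$$Q_{q_t}[q_t,y]\odot Q_{q_s}[y,h(q_s)].$$
Apart from $h(q_s)$, each vertex of the second part is a descendant of $y$ or lies in $\Lft(q_s)$. In both cases it lies in $\Lft(q_t)$. So this walk is an escape of $q_t$, and $h(q_t)$ is an ancestor of $h(q_s)$. Lemma~\ref{lem:levels} now gives $t-1\leq s-1$, a contradiction.

For the second statement, note that the vertices of $Z_j$ are descendants of $v$, and that $N_t\subseteq\Lft(v)$ for all~$t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

For $i\in\{0,1,2\}$, let $U_i$ be the set of vertices other than $r$ whose level is congruent to $i$ modulo $3$.

\begin{lemma}\label{lem:U}
$\chi(D[U_i])\leq 3mb^3$ for each $i\in\{0,1,2\}$.
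\end{lemma}

\begin{proof}
Fix $i$ and set $U=U_i$. We start by selecting one chain from each vertex. For $v\neq r$, let $p(v)$ be the last vertex of level $\lev(v)-1$ on $T[r,v]$, and let
$$\sigma(v)=\begin{cases} h(v) & \text{if } \lev(v)-1\equiv i \pmod 3,\\ p(v) & \text{otherwise.}\end{cases}$$
The {\it route} $W_v$ of $v$ is the walk of the chain $v,\sigma(v),\sigma(\sigma(v)),\dots,r$. It is a dipath by Lemma~\ref{lem:chain}, and it ends with $W_q$ for each term $q\neq r$ of this chain. Put
$$f(v)=|T[r,v]| \qquad\text{and}\qquad g(v)=|W_v|.$$

Each of the two cases in the definition of $\sigma$ has a purpose. The first ensures that a route passing through a larger vertex of $U$ continues as the route of that vertex. The second forces routes to merge.

\begin{claim}\label{cl:suffix}
Let $u,v\in U$ with $u\succ v$. If $u$ lies on $W_v$, then $W_v[u,r]=W_u$.
\end{claim}

\begin{subproof}
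Let $t=\lev(u)$, and let $q_t$ be the term of level $t$ in the chain of $v$. By Lemma~\ref{lem:chain}, $t<\lev(v)$ and $u$ lies on $Z_t$. Since $t\equiv i \pmod 3$, we have $q_t=h(q_{t+1})$, so $Z_t$ is the stem of $Q_{q_t}$. By Lemma~\ref{lem:choice}, $Q_u$ is the part of $Q_{q_t}$ starting at $u$. Moreover $u$ is a descendant of $q_t$ of the same level, so $\sigma(u)=p(u)=p(q_t)=\sigma(q_t)$. Hence $W_u$ is the part of $W_{q_t}$ starting at $u$.
\end{subproof}

\begin{claim}\label{cl:merge}
Let $u,v,v'\in U$ with $v\prec u$ and $v'\prec u$. Suppose that $v$ and $v'$ have a common ancestor of level at least $\lev(u)+2$. Then $W_v$ and $W_{v'}$ end with a common dipath that contains every ancestor of $u$ lying on $W_v$ or on $W_{v'}$.
\end{claim}

\begin{subproof}
Let $t=\lev(u)$. By assumption, the last vertex $q$ of level $t+1$ is the same on $T[r,v]$ and on $T[r,v']$. Since $t+1\not\equiv i\pmod 3$, the vertex $q$ is a term of both chains, and both routes end with $W_q$. An ancestor of $u$ is larger than $v$ and $v'$, and has level at most $t$. If it lies on one of the two routes, then by Lemma~\ref{lem:chain} it lies on a piece $Z_s$ with $s\leq t$, and hence on $W_q$.
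\end{subproof}

We now partition the arcs of $D[U]$ into three sets:
\begin{itemize}
\item $A_0$ consists of the backward arcs, and of the decreasing arcs $uv$ such that $u$ lies on $W_v$;
\item $A_1$ consists of the decreasing arcs $uv$ with $\lev(u)=\lev(v)$;
\item $A_2$ consists of all the other arcs.
\end{itemize}
The sets $A_0$ and $A_1$ are disjoint by Lemma~\ref{lem:chain}. Let $D_0$, $D_1$ and $D_2$ be the digraphs on $U$ with these arc sets. All arcs of $D_1$ and $D_2$ are decreasing, so in these two digraphs every directed walk is a dipath.

\begin{claim}\label{cl:D0}
$\chi(D_0)\leq mb$.
\end{claim}

\begin{subproof}
Split $U$ into $m^2$ classes according to the residues of $f$ and $g$ modulo $m$. Let $u\succ v$ be two vertices of one class that are adjacent in $D_0$.

If $vu$ is a backward arc, then together with $T[u,v]$ it forms a directed cycle through $v$ of length $f(v)-f(u)+1$. Otherwise $uv$ is an arc and $u$ lies on $W_v$. Then $uv$ and $W_v[v,u]$ form a directed cycle through $v$, whose length is $g(v)-g(u)+1$ by Claim~\ref{cl:suffix}. In both cases the length is $1$ modulo $m$. Within each case, it determines $u$ once $v$ is given.

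Since $D$ is thin, $v$ has at most $2k$ larger neighbours in its class. By Proposition~\ref{prop:deg}, $\chi(D_0)\leq m^2(2k+1)=mb$.
\end{subproof}

\begin{claim}\label{cl:D1}
$\chi(D_1)\leq 2b$.
\end{claim}

\begin{subproof}
Let $P$ be a $(u,v)$-dipath of $D_1$, possibly of length $0$, and let $j$ be the level of its vertices. Call $P$ {\it inner} if $u\preceq h(v)$, and {\it outer} if $h(v)\prec u$. We close $P$ into a directed cycle in each case.

Suppose that $P$ is inner. By (T1), $h(v)$ is an ancestor of $u$, and it differs from $u$ since its level is $j-1$. The dipath $T[h(v),u]\odot P$ is decreasing, and the internal vertices of $Q_v$ are smaller than $v$. So $T[h(v),u]\odot P\odot Q_v$ is a directed cycle. Its length is
\begin{equation}\label{eq:inner}
f(u)+|P|+\beta(v), \qquad\text{where } \beta(v)=|Q_v|-f(h(v)).
\end{equation}

Suppose that $P$ is outer. Then $h(v)\neq r$, and $z=h(h(v))$ is an ancestor of $v$ of level $j-2$. By Lemma~\ref{lem:h}~(ii), $h(u)$ is an ancestor of $v$ of level $j-1$. Hence $z$ is a proper ancestor of $u$, and $T[z,u]\odot P$ is a decreasing dipath. The walk $R=Q_v\odot Q_{h(v)}$ is an initial part of the walk of a chain from $v$. By Lemma~\ref{lem:chain}, it is a dipath, and its vertices larger than $v$ have level less than $j$. So $R$ meets $P$ only in $v$. Moreover, every vertex $x\neq z$ of $R$ satisfies $x\preceq h(v)\prec u$, so $R$ meets $T[z,u]$ only in $z$. Hence $T[z,u]\odot P\odot R$ is a directed cycle. Its length is
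\begin{equation}\label{eq:outer}
f(u)+|P|+\beta'(v), \qquad\text{where } \beta'(v)=|Q_v|+|Q_{h(v)}|-f(h(h(v))).
\end{equation}

Let $X$ be the set of last vertices of outer dipaths. All the dipaths of $D_1-X$ are inner. For $v\in U\setminus X$, put
\begin{align*}
S_v&=\{f(s(P))+|P| \mid P \text{ is a dipath of } D_1-X \text{ ending at } v\},\\
E_v&=\{|P|+\beta(t(P)) \mid P \text{ is a dipath of } D_1-X \text{ starting at } v\}.
\end{align*}
These sets are non-empty, and they satisfy condition (i) of Lemma~\ref{lem:sets} for $D_1-X$. By~\eqref{eq:inner}, each element of $S_v+E_v$ is the length of a directed cycle through $v$. So $\chi(D_1-X)\leq b$.

By Lemma~\ref{lem:h}~(i), an outer dipath followed by any dipath of $D_1$ is again outer. In particular, a dipath of $D_1$ that starts in $X$ stays in $X$. For $v\in X$, put
\begin{align*}
S_v&=\{f(s(P))+|P| \mid P \text{ is an outer dipath of } D_1 \text{ ending at } v\},\\
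E_v&=\{|P|+\beta'(t(P)) \mid P \text{ is a dipath of } D_1 \text{ starting at } v\}.
\end{align*}
These sets are non-empty, and they satisfy condition (i) of Lemma~\ref{lem:sets} for $D_1[X]$. By~\eqref{eq:outer}, each element of $S_v+E_v$ is the length of a directed cycle through $v$. So $\chi(D_1[X])\leq b$.
\end{subproof}

\begin{claim}\label{cl:D2}
$\chi(D_2)\leq b+1$.
\end{claim}

\begin{subproof}
Let $uv\in A_2$. This arc is decreasing, $u$ is not on $W_v$, and $\lev(u)\neq\lev(v)$. Lemmas~\ref{lem:h}~(ii) and~\ref{lem:levels} give $\lev(v)\geq \lev(u)-1$. Since the two levels are congruent modulo $3$,
\begin{equation}\label{eq:jump}
\lev(v)\geq\lev(u)+3.
\end{equation}
Let $z(uv)$ be the first vertex of $W_v$ that is an ancestor of $u$, and put
$$\alpha(uv)=|T[z(uv),u]|-|W_v[z(uv),r]|.$$

Let $P=(u_0,\dots,u_n)$ be a dipath of $D_2$ with $n\geq 1$. We show that $P$ lies on a directed cycle of length
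\begin{equation}\label{eq:far}
\alpha(u_0u_1)+n+g(u_n).
\end{equation}
Let $1\leq a\leq n$. By Lemma~\ref{lem:h}~(ii), $h(u_a)$ is a common ancestor of $u_a$ and $u_n$. By~\eqref{eq:jump}, its level is at least $\lev(u_{a-1})+2$. So Claim~\ref{cl:merge} applies to $u_{a-1}$, $u_a$ and $u_n$. As $u_{a-1}$ is not on $W_{u_a}$, it is not on $W_{u_n}$. Thus $W_{u_n}$ meets $P$ only in $u_n$.

The case $a=1$ also shows that $z=z(u_0u_1)$ is the first ancestor of $u_0$ on $W_{u_n}$, and that $W_{u_n}[z,r]=W_{u_1}[z,r]$. Consequently $W_{u_n}[u_n,z]$ meets the decreasing dipath $T[z,u_0]\odot P$ only in its two ends. Together they form a directed cycle of length
$$|T[z,u_0]|+n+g(u_n)-|W_{u_1}[z,r]|,$$
which is~\eqref{eq:far}.

The vertices of in-degree $0$ in $D_2$ form a stable set $Y$. For $v\in U\setminus Y$, put
\begin{align*}
S_v&=\{\alpha(u_0u_1)+n \mid (u_0,\dots,u_n) \text{ is a dipath of } D_2 \text{ with } n\geq 1 \text{ and } u_n=v\},\\
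E_v&=\{|P|+g(t(P)) \mid P \text{ is a dipath of } D_2 \text{ starting at } v\}.
\end{align*}
These sets are non-empty, and they satisfy condition (i) of Lemma~\ref{lem:sets} for $D_2-Y$. By~\eqref{eq:far}, each element of $S_v+E_v$ is the length of a directed cycle through $v$. So $\chi(D_2-Y)\leq b$.
\end{subproof}

Since $b\geq 2$, Lemma~\ref{lem:product} and Claims~\ref{cl:D0}, \ref{cl:D1} and~\ref{cl:D2} give
$$\chi(D[U])\leq mb\cdot 2b\cdot (b+1)\leq 3mb^3.$$
This completes the proof of Lemma~\ref{lem:U}.
\end{proof}

The sets $\{r\}$, $U_0$, $U_1$ and $U_2$ cover $V(D)$. By Lemma~\ref{lem:U},
$$\chi(D)\leq 1+9mb^3\leq 10m^4(2k+1)^3.$$
Theorem~\ref{th:main} follows, and Corollary~\ref{cor:odd} follows from the case $m=2$.

\begin{thebibliography}{XX}

\bibitem{AGJS17}
S.~Akbari, A.~H. Ghodrati, A.~Jabalameli, and M.~Saghafian.
\newblock Chromatic number and dichromatic polynomial of digraphs.
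\newblock arXiv:1711.06293.

\bibitem{Bon76}
J.~A. Bondy.
\newblock Diconnected orientations and a conjecture of Las Vergnas.
\newblock {\em J. London Math. Soc. (2)}, 14:277--282, 1976.

\bibitem{CMZ15}
Z.~Chen, J.~Ma, and W.~Zang.
\newblock Coloring digraphs with forbidden cycles.
\newblock {\em J. Combin. Theory Ser. B}, 115:210--223, 2015. arXiv:1403.8127.

\bibitem{CHLL17}
N.~Cohen, F.~Havet, W.~Lochet, and R.~Lopes.
\newblock Bispindles in strongly connected digraphs with large chromatic number.
\newblock arXiv:1703.02230.

\bibitem{CoGa18}
N.~Cordero-Michel and H.~Galeana-S\'anchez.
\newblock New bounds for the dichromatic number of a digraph.
\newblock arXiv:1810.09427.

\bibitem{ErHa66}
P.~Erd\H{o}s and A.~Hajnal.
\newblock On chromatic number of graphs and set-systems.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 17:61--99, 1966.

\bibitem{Gya92}
A.~Gy\'arf\'as.
\newblock Graphs with $k$ odd cycle lengths.
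\newblock {\em Discrete Math.}, 103:41--48, 1992.

\bibitem{MiSc04}
P.~Mih\'ok and I.~Schiermeyer.
\newblock Cycle lengths and chromatic number of graphs.
\newblock {\em Discrete Math.}, 286:147--149, 2004.

\bibitem{Tar72}
R.~Tarjan.
\newblock Depth-first search and linear graph algorithms.
\newblock {\em SIAM J. Comput.}, 1:146--160, 1972.

\bibitem{Tuz92}
Zs.~Tuza.
\newblock Graph coloring in linear time.
\newblock {\em J. Combin. Theory Ser. B}, 55:236--243, 1992.

\end{thebibliography}
\end{document}
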